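# Polynomial submersions and integrable embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A submanifold $L\subset\mathbb R^n$ of codimension $m$ is *weakly integrable* (WI) if it lies in a fibre of a smooth submersion $\mathbb R^n\to\mathbb R^m$, and *strongly integrable* (SI) if it is a whole fibre. Hector and Peralta-Salas studied these submanifolds and asked whether the submersions can be taken polynomial. We prove that polynomial submersions $\mathbb R^n\to\mathbb R^m$ are dense among smooth ones for all $1\le m\le n$. We show that $L$ is isotopic to a union of components of a fibre of a polynomial submersion if and only if it is WI and of finite type. We also show that a compact $L$ is isotopic to a whole fibre of a polynomial submersion if and only if it is SI. In particular, every knot in $\mathbb R^3$ is isotopic to a component of such a fibre, and every closed parallelizable manifold is diffeomorphic to a whole one.

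# 1. Introduction and partial description of results

## 1.1 Introduction

Which submanifolds of Euclidean space are level sets of maps without critical points? This question goes back to Costa, Gascón and González-López [CGG]. We study it here for polynomial maps, with the following conventions.

**Notations and conventions 1.1.**

(1) Maps and manifolds are smooth. A submanifold $L\subset\mathbb R^n$ is a closed subset, not necessarily connected, of dimension $k\ge1$ and codimension $m=n-k\ge1$.

(2) A *ball* is a closed round ball. To *approximate* a map on a compact set means to do so in the $C^r$ norm, for any prescribed $r\geq 1$.

(3) Two submanifolds are *isotopic* if an orientation preserving diffeomorphism of $\mathbb R^n$ carries one onto the other.

**Definition 1.2** ([HP]). The submanifold $L$ is *WI* if $L\subset f^{-1}(0)$ for some submersion $f:\mathbb R^n\to\mathbb R^m$. It is *SI* if $L=f^{-1}(0)$ for some such $f$.

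Using the Phillips–Gromov h-principle, Hector and Peralta-Salas [HP] classified the WI submanifolds of $\mathbb R^n$ and, in many cases, the SI ones. Miyoshi [Mi] and Saeki [Sa] later returned to the case of links in open $3$-manifolds. The submersions in these works are smooth, and they can be made real analytic [HP, §4.1].

On the algebraic side, Seifert [Se] showed that a compact submanifold with trivial normal bundle is isotopic to a union of components of a regular level set of a polynomial map. Akbulut and King [AK1, AK2] and recently Banecki [Ba] approximated compact submanifolds by nonsingular algebraic sets. These results do not control critical points away from the submanifold.

Hector and Peralta-Salas asked whether a WI submanifold has a polynomial weak equation up to isotopy. They singled out two problems [HP, Problems 4.1.2 and 4.1.3]: the density of polynomial submersions among smooth ones, and the case of links in $\mathbb R^n$. We know of no earlier answer to these questions. We answer all three, and we also treat whole compact fibres.

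## 1.2 Most relevant results

**Theorem A.** *Let $1\le m\le n$. Every submersion $f:\mathbb R^n\to\mathbb R^m$ can be approximated on any ball by polynomial maps which are submersions on all of $\mathbb R^n$.*

We say that $L$ is of *finite type* if $(\mathbb R^n,L)$ is diffeomorphic to the interior of a pair $(D,N)$, where $D$ is a closed $n$-disc and $N$ is a compact submanifold meeting $\partial D$ transversally along $\partial N$. Compact submanifolds are of finite type.

**Theorem B.** *For a submanifold $L\subset\mathbb R^n$ of codimension $m$, the following are equivalent:*

1. *$L$ is WI and of finite type.*
2. *$L$ is isotopic to a union of components of a fibre of a polynomial submersion $\mathbb R^n\to\mathbb R^m$.*

*If $L$ is compact, the isotopy can be taken arbitrarily small.*

A compact hypersurface is never WI, so the assumption $m\ge2$ below loses nothing.

**Theorem C.** *Let $2\le m<n$, and let $f:\mathbb R^n\to\mathbb R^m$ be a submersion whose zero set lies in the interior of a ball $B$. Then $f$ can be approximated on $B$ by polynomial submersions $F:\mathbb R^n\to\mathbb R^m$ such that*
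$$\inf\{|F(z)|:z\notin\operatorname{int}B\}>0 .$$
*Hence a compact submanifold is SI if and only if it is isotopic to the whole zero set of a polynomial submersion $F$. The isotopy can be taken arbitrarily small, and $F$ can be taken to be a trivial bundle over a neighborhood of $0$.*

Thus the classification theorems of [HP] for compact submanifolds of $\mathbb R^n$ hold, up to isotopy, with polynomial equations. Here are some instances. For $k$ odd, $\chi^*(L)=\sum_{i<k/2}\dim H_i(L;\mathbb Z_2)$ is the semicharacteristic.

**Corollary D.**

1. *Every link in $\mathbb R^n$, $n\ge3$, is isotopic to a union of components of a fibre of a polynomial submersion $\mathbb R^n\to\mathbb R^{n-1}$.*
2. *A link $L_1\cup\dots\cup L_s\subset\mathbb R^3$ is isotopic to a whole fibre of a polynomial submersion if and only if $\sum_{j\ne i}\operatorname{lk}(L_i,L_j)$ is odd for every $i$.*
3. *A compact connected $k$-submanifold $L\subset\mathbb R^n$, $n\ge k+2$, is isotopic to a component of a fibre of a polynomial submersion if and only if it is parallelizable, has trivial normal bundle and, when $k\in\{3,7\}$ and $n\le2k$, has even $\chi^*(L)$.*
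4. *A closed $k$-manifold is diffeomorphic to a fibre of a polynomial submersion between Euclidean spaces if and only if it is parallelizable. In that case each of its embeddings in $\mathbb R^n$, $n\ge2k+2$, is isotopic to such a fibre.*

For $m<n$ the plan of the proofs is borrowed from Forstnerič's work on holomorphic submersions [Fo]. One approximates by a polynomial map whose critical set has codimension at least $2$, and then composes with a map avoiding that set. His avoiding maps are transcendental. Ours are polynomial, and they do have critical points, but these disappear in the composition. They are built from affine modifications (see [KZ]) and from nonlinear shears, used in the manner of Winkelmann [Wi] and Andersén–Lempert [AL].

## 1.3 Organization of the paper

Chapter 2 constructs the avoiding maps. Chapter 3 proves Theorem A (Sections 3.1 and 3.2), Theorem B (Section 3.3), Theorem C (Sections 3.4 and 3.5) and Corollary D (Section 3.6). Chapter 4 states what remains open.

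# 2. General theory

## 2.1 Preliminary results

Let $n\ge2$. We write $z=(x,y)\in\mathbb R^{n-1}\times\mathbb R$, $\pi(z)=x$ and $\Pi=\{y=0\}$. The critical set of a map $P$ is denoted by $\Sigma(P)$.

We use the Weierstrass approximation theorem with derivatives, and the following standard facts [BCR, Chapters 2 and 3].

**(R1)** Projections do not raise the dimension of a semialgebraic set, and its Zariski closure has the same dimension.

**(R2)** A continuous semialgebraic function on a closed semialgebraic set is bounded in absolute value by $C(1+|z|^2)^\nu$ for some $C,\nu$.

**(R3)** A regular level set of a polynomial map is a nonsingular algebraic set. If $L\subset Z$ are nonsingular algebraic sets of the same pure dimension, then $Z\setminus L$ is algebraic. (The irreducible components of $Z$ are disjoint, and $L$ is a union of some of them.)

We also use the *disc theorem* [Hi, Chapter 8, §3]. Let $\Omega$ be an open ball or $\mathbb R^n$. An orientation preserving embedding into $\Omega$ of a closed $n$-disc of $\Omega$, or of two disjoint ones, extends to the time-one map of an isotopy with compact support in $\Omega$.

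Two deeper results will be quoted. The first is deduced in [FJ] from a counterexample of Pinchuk type [Pi] to the real Jacobian conjecture.

**Theorem 2.1** (Fernandes–Jelonek). *There is a polynomial local diffeomorphism $Q_0:\mathbb R^2\to\mathbb R^2$ with image in $\mathbb R\times(0,\infty)$.*

**Theorem 2.2** (Akbulut–King, Banecki). *Let $2\le m<n$. A compact regular level set $L=f^{-1}(0)$ of a smooth map $f:\mathbb R^n\to\mathbb R^m$ is isotopic to a nonsingular algebraic set.*

Banecki [Ba, Theorem 1.3] proves this for every compact submanifold. The case stated also follows from the earlier theorem of [AK1, AK2] (see [Ak, §2]), which covers closed submanifolds that are cobordant in $\mathbb R^n\times[0,1]$ to a submanifold of a hyperplane. Indeed, inside a large ball, the preimage under $f$ of a generic ray from $0$ is a cobordism from $L$ to a proper submanifold of the boundary sphere. The latter is isotopic into a hyperplane.

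## 2.2 Polynomial diffeomorphisms

A *polynomial diffeomorphism* is a polynomial map which is a diffeomorphism of $\mathbb R^n$. Its inverse need not be polynomial. A map $\psi$ is *tangent to the identity along $Y$* if $\psi(z)=z$ and $d\psi_z=I$ for all $z\in Y$.

**Proposition 2.3.** *Let $Y\subset\mathbb R^n$ be a possibly empty algebraic set of dimension at most $n-2$. Let $\varphi$ be the time-one map of an isotopy with compact support in $\mathbb R^n\setminus Y$. Then $\varphi$ can be approximated on any compact set by orientation preserving polynomial diffeomorphisms tangent to the identity along $Y$.*

*Proof.* The class of diffeomorphisms that can be approximated in this way is closed under composition. We proceed in three steps.

(1) Fix $p\in\mathbb R^n\setminus Y$. Let $Y_{\mathbb C}$ be the Zariski closure of $Y$ in $\mathbb C^n$, and $\overline Y$ its closure in $\mathbb{CP}^n$. Then $p\notin\overline Y$, and the lines through $p$ meeting $\overline Y$ form an algebraic subset of $\mathbb{CP}^{n-1}$ of dimension at most $n-2$. So there is a basis $v_1,\dots,v_n$ of $\mathbb R^n$ such that the projective lines through $p$ in these directions miss $\overline Y$.

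The linear projection along $v_i$ is then finite on $Y_{\mathbb C}$. Its image is therefore algebraic, and it does not contain the image of $p$. Taking the real or imaginary part of a suitable equation, we obtain a real polynomial $h_i$ which is constant in the direction $v_i$, vanishes on $Y$, and is nonzero at $p$. Let $U_p$ be a neighborhood of $p$ on which no $h_i$ vanishes.

(2) Subdividing the isotopy in time and using a partition of unity, we write $\varphi$ as a finite composition of diffeomorphisms $\mathrm{id}+u$, with $u$ small in $C^1$ and compactly supported in some $U_p$. In the basis attached to $p$, put
$$\varphi_j=\mathrm{id}+(u_1,\dots,u_j,0,\dots,0).$$
Then $\mathrm{id}+u$ is the composition of the diffeomorphisms $\varphi_j\circ\varphi_{j-1}^{-1}$. Each of these changes only one coordinate and has compact support in $U_p$. After a linear change of coordinates, it therefore suffices to approximate a diffeomorphism
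$$(x,y)\mapsto\big(x,\;y+h(x)^2w(x,y)\big),$$
where $h$ is a polynomial vanishing on $\pi(Y)$, $w$ is smooth with compact support, and $1+h^2\partial_yw>0$.

(3) Suppose the given compact set lies in $\{|z|\le R\}$. Approximate $w$ on $\{|z|\le3R\}$ by a polynomial $\tilde w$, so closely that $1+h^2\partial_y\tilde w>0$ there. Put
$$w_\nu(x,y)=\int_0^y\Big(\frac{|x|^2+s^2}{4R^2}\Big)^\nu ds .$$
As $\nu\to\infty$, $w_\nu$ tends to zero with all derivatives on $\{|z|\le R\}$. Moreover $\partial_yw_\nu\ge0$ everywhere, and for large $\nu$ we have $\partial_yw_\nu\ge|\partial_y\tilde w|$ on $\{|z|\ge3R\}$.

Hence the polynomial $y+h^2(\tilde w+w_\nu)$ has positive $y$-derivative on all of $\mathbb R^n$, and so is a bijective function of $y$ for each $x$. The map $(x,\,y+h^2(\tilde w+w_\nu))$ is thus a polynomial diffeomorphism. It is tangent to the identity along $\{h=0\}\supset Y$. ∎

Taking $Y=\emptyset$ and using the disc theorem, we get the following.

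**Corollary 2.4.** *An orientation preserving embedding $e$ of a ball $B$ into $\mathbb R^n$ can be approximated on $B$ by polynomial diffeomorphisms $\chi$. Given a compact set $K\subset\operatorname{int}B$, we may require $e(K)\subset\chi(\operatorname{int}B)$.*

The last inclusion holds for every close enough approximation, by a degree argument. As $\chi$ is injective, it implies that $\chi(z)\notin e(K)$ whenever $z\notin\operatorname{int}B$.

## 2.3 Avoiding algebraic sets of codimension 2

**Construction 2.5.** Let $Y\subset\mathbb R^n$ be an algebraic set of dimension at most $n-2$.

(1) By (R1) there are nonzero polynomials on $\mathbb R^{n-1}$ vanishing on $\pi(Y)$. Given such a polynomial $h$, put
$$E=\{h=0\}\times\mathbb R,\qquad Y_h=Y\cup(E\cap\Pi).$$
The set $Y_h$ is algebraic, has dimension at most $n-2$, and lies in $Y\cup\Pi$.

(2) Define the affine modification
$$G_h(x,y)=\big(x,\,h(x)^2y\big).$$
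It restricts to an orientation preserving diffeomorphism of $\mathbb R^n\setminus E$ onto itself. It sends a point $(x,y)\in E$ to $(x,0)$, and its differential there has image $\Pi$.

(3) Let $\psi$ be an orientation preserving polynomial diffeomorphism tangent to the identity along $Y_h$, and put $G=\psi\circ G_h$.

**Lemma 2.6.** *The map $G$ sends $\mathbb R^n\setminus E$ diffeomorphically onto an open set disjoint from $Y$, and it sends $E$ into $\Pi$. If $P:\mathbb R^n\to\mathbb R^m$ satisfies $\Sigma(P)\subset Y$ and $P|_\Pi$ is a submersion, then $P\circ G$ is a submersion.*

*Proof.* We have $Y\subset E$, and the bijection $\psi$ fixes $Y$ pointwise. So $G(\mathbb R^n\setminus E)=\psi(\mathbb R^n\setminus E)$ misses $Y$, and $P\circ G$ is a submersion off $E$.

For $z=(x,y)\in E$, the point $G_h(z)=(x,0)$ lies in $Y_h$. Therefore $G(z)=(x,0)$ and $dG_z$ has image $\Pi$. Since $P|_\Pi$ is a submersion, $d(P\circ G)_z$ is onto. ∎

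The cylinder $E$ may well cross the region where we want to approximate. The purpose of $\psi$ is to move it away, without moving $Y_h$.

**Proposition 2.7.** *Let $Y$ be an algebraic set of dimension at most $n-2$, and let $B$ be a ball disjoint from $Y\cup\Pi$. There are a polynomial map $G:\mathbb R^n\to\mathbb R^n$ and an orientation preserving embedding $e:B\to\mathbb R^n$ such that:*

1. *$G\circ e=\mathrm{id}_B$ and $G^{-1}(B)=e(B)$.*
2. *$G(\mathbb R^n)\subset(\mathbb R^n\setminus Y)\cup\Pi$.*
3. *$P\circ G$ is a submersion whenever $\Sigma(P)\subset Y$ and $P|_\Pi$ is a submersion.*

*Proof.* Choose $h$ as in Construction 2.5. Choose a ball $B'\subset B\setminus E$, and an open ball $\Omega\supset B$ disjoint from $Y_h$. There is an isotopy with compact support in $\Omega$ whose time-one map $\varphi$ satisfies $B\subset\varphi(\operatorname{int}B')$.

Let $\psi$ be an approximation of $\varphi$ on $B'$ given by Proposition 2.3 for the set $Y_h$. If it is close enough, then $B\subset\psi(B')\subset\psi(\mathbb R^n\setminus E)$. Put $G=\psi\circ G_h$, and let $e$ be the restriction to $B$ of the inverse of $G|_{\mathbb R^n\setminus E}$. All three claims follow from Lemma 2.6 and $B\cap\Pi=\emptyset$. ∎

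The dimension bound on $Y$ will come from general position.

**Lemma 2.8.** *Let $m<n$, let $P:\mathbb R^n\to\mathbb R^m$ be a polynomial map, and let $g$ be a polynomial. For almost every affine map $a:\mathbb R^n\to\mathbb R^m$, the restriction of $P+ga$ to $\{g\ne0\}$ has $0$ as a regular value, and its critical set has dimension at most $m-1$.*

*Proof.* If $g(z)\ne0$, the $1$-jet of $P+ga$ at $z$ is a surjective affine function of $a$. The $m\times n$ matrices of rank $m-i$, $i\ge1$, form a submanifold of codimension $i(n-m+i)\ge n-m+1$. Both claims follow from the parametric transversality theorem. ∎

# 3. Polynomial integrability in Euclidean spaces

## 3.1 Density of polynomial submersions: $m<n$

**Lemma 3.1.** *Let $m<n$, let $f:\mathbb R^n\to\mathbb R^m$ be a submersion, and let $B\subset\{y>0\}$ be a ball. Then $f$ can be approximated on $B$ by polynomial maps $P$ such that $P|_\Pi$ is a submersion, $\Sigma(P)\cap B=\emptyset$ and $\dim\Sigma(P)\le n-2$.*

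*Proof.* Let $A(x)=(x_1,\dots,x_m)$, and let $u$ be a polynomial approximation of $(f-A)/y$ on $B$. Put $P=A+y(u+a)$, where $a$ is a small affine map given by Lemma 2.8 with $g=y$. Then $P$ is close to $f$ on $B$, and $P|_\Pi=A$. So $\Sigma(P)$ misses $B\cup\Pi$ and has dimension at most $m-1\le n-2$. ∎

*Proof of Theorem A for $m<n$.* After a translation, the given ball $B$ lies in $\{y>0\}$. Take $P$ from Lemma 3.1, and take $G$ and $e$ from Proposition 2.7 with $Y=\Sigma(P)$. Approximate $e$ by a polynomial diffeomorphism $\chi$, using Corollary 2.4. Then $P\circ G\circ\chi$ is a polynomial submersion. On $B$ it is close to $P\circ G\circ e=P$, hence to $f$. ∎

## 3.2 Density of polynomial submersions: $m=n$

Now critical sets are hypersurfaces, and Proposition 2.7 does not apply. Instead we keep the critical set out of a cone, and use Theorem 2.1 to map $\mathbb R^n$ into that cone.

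*Proof of Theorem A for $m=n$.* If $n=1$, write $f'=\pm u^2$ and integrate $\pm(\tilde u^2+\varepsilon)$, where $\tilde u$ is a polynomial approximating $u$ and $\varepsilon>0$ is small.

Let $n\ge2$, and let $B$ be the given ball. After a reflection, we may assume that $f$ preserves orientation. Put
$$C=\{(x,y):y\ge1,\ |x|\le y\},\qquad C[s,t]=C\cap\{s\le y\le t\}.$$

(1) The map $\mathrm{id}_{\mathbb R^{n-2}}\times Q_0$ takes values in $\{y>0\}$. Composing it with $(x,y)\mapsto(x,\,y+1+|x|^2)$ gives a polynomial local diffeomorphism $Q$ with $Q(\mathbb R^n)\subset C$. Precomposing with an affine map, we may assume that $Q$ preserves orientation and embeds $B$.

Choose $R$ such that the disc $D_1=Q(B)$ lies in $\{y<R\}$. Choose a ball $D_2$ with $C[2R,4R]\subset D_2\subset\{y>R\}$.

(2) Let $V$ be a nonempty open set disjoint from $B$ on which $f$ is injective. Choose $\ell(z)=b+\varepsilon z$, with $\varepsilon>0$, such that $\ell(D_2)\subset f(V)$. By the disc theorem there is a diffeomorphism $\kappa$ of $\mathbb R^n$ equal to $(Q|_B)^{-1}$ on $D_1$ and to $(f|_V)^{-1}\circ\ell$ on $D_2$. The local diffeomorphism $g=f\circ\kappa$ satisfies
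$$g\circ Q=f\ \text{ on }B,\qquad dg=\varepsilon I\ \text{ on }C[2R,4R].$$

(3) Approximate $g$ on $C[1,4R]$ by a polynomial map $P_1$, and put
$$P(z)=P_1(z)+\lambda(y)z,\qquad\lambda(y)=(y/3R)^\nu .$$
For large $\nu$, the map $P$ is close to $g$ on $C[1,2R]$, so it has no critical point there.

On $C\cap\{y\ge2R\}$, write
$$M=dP_1+\lambda I=(\varepsilon+\lambda)(I+S),\qquad S=\frac{dP_1-\varepsilon I}{\varepsilon+\lambda}.$$
We have $\|S\|\le1/4$ on $C[2R,4R]$ if $P_1$ is close enough to $g$. The same bound holds on $C\cap\{y\ge4R\}$ for large $\nu$, because $\|dP_1\|$ is bounded there by a constant times a fixed power of $y$.

So $M$ is invertible and $\|(I+S)^{-1}-I\|\le1/3$. Since $|z|\le\sqrt2\,y$ on $C$, the last coordinate $(M^{-1}z)_n$ of $M^{-1}z$ is positive. As $dP=M+\lambda'(y)\,z\otimes dy$ and $\lambda'\ge0$, we get
$$\det dP=\det M\cdot\big(1+\lambda'(y)\,(M^{-1}z)_n\big)\ne0 .$$

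Thus $P$ has no critical point in $C$. The map $P\circ Q$ is a polynomial local diffeomorphism of $\mathbb R^n$, and it approximates $f$ on $B$. ∎

## 3.3 Weak integrability

*Proof of Theorem B.* $2\Rightarrow1$: A union $L$ of components of a fibre of a polynomial submersion is WI and semialgebraic. The function $|z|^2$ therefore has finitely many critical values on $L$. So $(\mathbb R^n,L)$ is a product outside a large ball, and $L$ is of finite type.

$1\Rightarrow2$: Let $f$ be a submersion with $L\subset f^{-1}(0)$. Then $L$ is open and closed in $f^{-1}(0)$.

Suppose first that $L$ is compact, and take a compact tubular neighborhood containing no other zero of $f$. For a close approximation $F$ given by Theorem A, the zeros of $F$ in this neighborhood lie in its interior and form a small isotopic deformation of $L$. They are a union of components of $F^{-1}(0)$, as required.

In general we use one more linear factor in the polynomial $h$ to push the boundary of a compact core of $L$ to infinity.

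(1) Removing from the disc $D$ a boundary point not on $N$ turns it into a closed half-space. Using a collar, we may therefore assume, up to isotopy, that
$$L=N\cup\big((-\infty,0]\times\partial N\big),$$
where $N\subset\{x_1\ge0\}$ is compact and is a product near its boundary $\partial N\subset\{x_1=0\}$. The pair $(\{x_1>0\},\operatorname{int}N)$ is diffeomorphic to $(\mathbb R^n,L)$, preserving orientation.

After a translation in $y$, we have $N\subset\operatorname{int}B$ for a ball $B\subset\{y>0\}$ centered on $\{x_1=0\}$. Let $V\subset\operatorname{int}B$ be a compact tubular neighborhood of $N$ in $\{x_1\ge0\}$ containing no other zero of $f$.

(2) Take $P$ from Lemma 3.1. Put $Y=\Sigma(P)$, and let $h_0\ne0$ be a polynomial vanishing on $\pi(Y)$. Choose a ball $B'\subset\operatorname{int}B$ on which $h_0\circ\pi$ has no zero. Let $c$ be the first coordinate of its center, and put
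$$h=(x_1-c)\,h_0 .$$
Let $\sigma$ be the positive homothety or translation taking $B'$ onto $B$. It takes $\{x_1\ge c\}$ onto $\{x_1\ge0\}$.

Since $B$ misses $Y_h$, the disc theorem and Proposition 2.3 provide a polynomial diffeomorphism $\psi$ which is tangent to the identity along $Y_h$ and approximates $\sigma$ on $B'$. By Lemma 2.6, $F=P\circ\psi\circ G_h$ is a polynomial submersion.

(3) The map $P\circ\psi\circ\sigma^{-1}$ is close to $f$ on $B$. By transversality, the zeros of $P\circ\psi$ in $\sigma^{-1}(V)$ form a compact submanifold $N'$ which is a small isotopic deformation of $\sigma^{-1}(N)$ in $\{x_1\ge c\}$.

The set $L'=G_h^{-1}(N')$ is closed in $\mathbb R^n$. Now $G_h$ sends $\{x_1=c\}$ into $\Pi$, which misses $N'$. So $L'=G_h^{-1}(\operatorname{int}N')\subset\{x_1>c\}$. It follows that $L'$ is also open in $F^{-1}(0)$, and so is a union of components of $F^{-1}(0)$.

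(4) Let $\mu$ be a positive smooth function on $\mathbb R^{n-1}$ equal to $h_0^2$ on $\pi(B')$. The diffeomorphism
$$(x,y)\mapsto\Big(x,\ \frac{y}{(x_1-c)^2\mu(x)}\Big)$$
of $\{x_1>c\}$ takes $\operatorname{int}N'$ onto $L'$.

Finally, $L'$ is closed in $\mathbb R^n$. So it lies in $\{x_1>c+\delta\}$ for some positive smooth function $\delta$ of the other coordinates. Stretching the intervals $(c,c+\delta]$ onto $(-\infty,c+\delta]$ gives a diffeomorphism from $\{x_1>c\}$ to $\mathbb R^n$ fixing $L'$. All these diffeomorphisms preserve orientation, so $L'$ is isotopic to $L$. ∎

## 3.4 Polynomial complete intersections

To realize whole fibres we must remove unwanted zeros as well as critical points. We begin with the zeros. The next result does not assume that $f$ is a submersion. It says that a compact smooth complete intersection is approximated by polynomial ones with no extra components.

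**Proposition 3.2.** *Let $2\le m<n$. Let $f:\mathbb R^n\to\mathbb R^m$ have $0$ as a regular value, and suppose that $L=f^{-1}(0)$ lies in the interior of a ball $B$. Then $f$ can be approximated on $B$ by polynomial maps all of whose zeros lie in $\operatorname{int}B$.*

*Proof.* By Theorem 2.2 there is an orientation preserving diffeomorphism $\theta$ of $\mathbb R^n$ such that $L_1=\theta(L)$ is a nonsingular algebraic set. Following $\theta$ by a translation, we may assume that $\theta(B)$ lies in a ball $B_1\subset\{y>0\}$. Put $f_1=f\circ\theta^{-1}$.

Let $\rho_1,\dots,\rho_s$ generate the ideal of $L_1$. Put $\rho=\sum\rho_i^2$, and fix $v\in\mathbb R^m\setminus\{0\}$. Since $L_1$ is nonsingular, Hadamard's lemma and a partition of unity give smooth maps $u_i$ such that
$$f_1=\rho v+y\sum_i\rho_iu_i\quad\text{near }B_1 .$$
Approximate the $u_i$ on $B_1$ by polynomial maps $\tilde u_i$, and put
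$$P=\rho v+y\sum_i\rho_i\tilde u_i+y\rho\,a ,$$
where $a$ is a small affine map given by Lemma 2.8 with $g=y\rho$.

The map $P$ vanishes on $L_1$ and is close to $f_1$ on $B_1$. Hence it has rank $m$ along $L_1$, and $P^{-1}(0)\cap B_1=L_1$. On $\Pi$ we have $P=\rho v\ne0$. So $0$ is a regular value of $P$ on all of $\mathbb R^n$.

By (R3), the set $Y=P^{-1}(0)\setminus L_1$ is algebraic. Its dimension is at most $n-m\le n-2$, and it misses $B_1\cup\Pi$. Take $G$ and $e$ from Proposition 2.7, applied to $Y$ and $B_1$. The image of $G$ misses $Y$, so
$$(P\circ G)^{-1}(0)=G^{-1}(L_1)=e(L_1).$$
Moreover, $P\circ G\circ e\circ\theta=P\circ\theta$ is close to $f$ on $B$. Approximate $e\circ\theta|_B$ by $\chi$ as in Corollary 2.4, with $K=L$. Then $P\circ G\circ\chi$ has the required properties. ∎

## 3.5 Strong integrability

*Proof of Theorem C.* After a translation we have $B\subset\{y>0\}$. We first construct a polynomial map $P$ as in Lemma 3.1 which is, in addition, bounded away from zero outside $\operatorname{int}B$.

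(1) *There is a polynomial map $T$ which approximates $f$ on $B$, has no zero outside $\operatorname{int}B$, and is constant on $\Pi$.*

The map $\gamma(x,y)=(yx,y)$ restricts to an orientation preserving diffeomorphism of $\{y>0\}$, and it sends $\Pi$ to the origin. Extend $\gamma|_B$ to a diffeomorphism $\tilde\gamma$ of $\mathbb R^n$. Apply Proposition 3.2 to $f\circ\tilde\gamma^{-1}$ on a ball containing $\gamma(B)$. On that ball, $f\circ\tilde\gamma^{-1}$ vanishes only in $\gamma(\operatorname{int}B)$. So a close enough approximation $P_0$ has all its zeros in $\gamma(\operatorname{int}B)$, and $T=P_0\circ\gamma$ has the stated properties.

Let $w\ne0$ be the value of $T$ on $\Pi$.

(2) *There is a polynomial submersion $A:\mathbb R^{n-1}\to\mathbb R^m$ with $\langle A,w\rangle\ge1$.*

Since $2\le m\le n-1$, the map $x\mapsto(x_1,\dots,x_{m-2},Q_0(x_{m-1},x_m))$ is a submersion with image in a half-space. Follow it by a suitable affine automorphism of $\mathbb R^m$.

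(3) *Construction of $P$.* Put
$$U=\{z:\langle T(z),w\rangle>|w|^2/2\},\qquad W=\mathbb R^n\setminus(U\cup\operatorname{int}B).$$
The set $W$ is closed and semialgebraic. Since $\Pi\subset U$, we have $y^2|T|>0$ on $W$. By (R2) there are $c>0$ and an integer $\nu\ge1$ such that
$$y^2|T|\,(1+|z|^2)^\nu\ \ge\ c\,\big(1+|A(x)|+y^2(1+|z|)\big)\quad\text{on }W. \tag{3.1}$$

Let $\beta_0$ be a polynomial approximating $1/y$ on $B$. Choose $\eta>0$ so small that
$$\beta=\beta_0^2+\eta\,(1+|z|^2)^\nu$$
approximates $1/y^2$ on $B$. Define
$$P=\varepsilon A(x)+y^2\big(\beta\,T+a\big).$$
Here $0<\varepsilon\le\eta c$ is small, and $a$ is a small affine map given by Lemma 2.8 with $g=y^2$. We take $a$ so small that, for all $z$,
$$|a(z)|\le\eta c\,(1+|z|)\qquad\text{and}\qquad|a(z)|\le\tfrac12\,\eta\,|w|\,(1+|z|^2).$$

On $W$, inequality (3.1) gives
$$|P|\ \ge\ y^2\beta|T|-\varepsilon|A|-y^2|a|\ \ge\ \eta c .$$
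On $U$ we have
$$\langle P,w\rangle\ \ge\ \varepsilon+y^2\big(\tfrac12\beta|w|^2-|a|\,|w|\big)\ \ge\ \varepsilon .$$
Hence $|P|$ has a positive lower bound outside $\operatorname{int}B$. By continuity, there are $c_0>0$ and a ball $K\subset\operatorname{int}B$ such that $|P|\ge c_0$ outside $K$.

Furthermore, $P$ approximates $f$ on $B$, and $P|_\Pi=\varepsilon A$ is a submersion. So $\Sigma(P)$ misses $B\cup\Pi$, and it has dimension at most $m-1\le n-2$.

(4) *Removal of the critical points.* Take $G$ and $e$ from Proposition 2.7 with $Y=\Sigma(P)$. Take $\chi$ from Corollary 2.4, applied to $e$ and $K$. Then $F=P\circ G\circ\chi$ is a polynomial submersion approximating $f$ on $B$. If $z\notin\operatorname{int}B$, then $\chi(z)\notin e(K)=G^{-1}(K)$, and so $|F(z)|\ge c_0$. This proves the first assertion.

All the zeros of $F$ lie in $B$, where $F$ is close to $f$. By transversality, $F^{-1}(0)$ is a small isotopic deformation of $f^{-1}(0)$. Over the open disc of radius $c_0$ the submersion $F$ is proper, so it is a trivial bundle by Ehresmann's theorem. Conversely, a submanifold isotopic to a fibre of a submersion is SI. ∎

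## 3.6 Applications to links and foliations

*Proof of Corollary D.* Theorems B and C reduce each claim to its smooth counterpart in [HP].

1. Every link in $\mathbb R^n$, $n\ge3$, is WI [HP, §3.3].
2. A link in $\mathbb R^3$ is SI exactly under the stated parity condition [HP, §3.6.2].
3. A compact connected submanifold of codimension at least $2$ is WI exactly under the stated conditions [HP, Theorem F and §3.7].
4. Every embedding of a parallelizable $k$-manifold in $\mathbb R^n$, $n\ge2k+2$, is SI [HP, Theorem 3.5.2]. Conversely, for a submersion $F$ the bundle $\ker dF$ over $\mathbb R^n$ is trivial, so all fibres are parallelizable. ∎

**Application 3.3.** Given a link in $\mathbb R^3$, take $F=(F_1,F_2)$ from Corollary D(1). The polynomial vector field $\nabla F_1\times\nabla F_2$ is nowhere zero and divergence free. It has two polynomial first integrals which are independent at every point, and it has a set of periodic orbits isotopic to the link.

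**Application 3.4.** A compact leaf of a smooth foliation of $\mathbb R^n$ of codimension at least $2$ is WI [HP, §3.7]. By Theorem B it is isotopic to a leaf of a foliation defined by a polynomial submersion.

# 4. Final remarks

## Open problems

Theorem B covers all submanifolds, whereas Theorem C covers only compact ones. The proof of Proposition 2.7 moves a compact set off the cylinder $E$, and we have not been able to do the same for the ends of a non-compact fibre.

**Problem 4.1.** Is every non-compact SI submanifold of finite type isotopic to a whole fibre of a polynomial submersion? Both conditions are necessary by Theorem B.

Our proofs give no estimate on degrees.

**Problem 4.2.** What is the least degree of a polynomial submersion $\mathbb R^3\to\mathbb R^2$ having a given knot type as a component of a fibre?
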